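\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\SCO}{\textsf{Set Cover}\xspace}
\newcommand{\PPC}{\textsf{p-Partial Cover}\xspace}
\newcommand{\SI}{\textsf{Subgraph Isomorphism}\xspace}
\newcommand{\KTR}{\textsf{kTree}\xspace}
\newcommand{\DKTR}{\textsf{Directed kTree}\xspace}
\newcommand{\MLD}{\textsf{kMLD}\xspace}
\newcommand{\PCK}{\textsf{Packing}\xspace}
\newcommand{\STT}{\textsf{Steiner Tree}\xspace}
\newcommand{\CLQ}{\textsf{Clique}\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
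\newcommand{\cG}{\mathcal{G}}

\title{Subgraph Isomorphism with a Bounded-Degree Tree Pattern\\
is as Hard as Multilinear Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \KTR problem, one is given an $n$-node graph $G$ and a $k$-node tree $T$,
and must decide whether $G$ contains a copy of $T$.
The best running time known, $2^k\poly(n)$, comes from a reduction to \MLD,
the problem of detecting a degree-$k$ multilinear monomial in a monotone arithmetic circuit.
Krauthgamer and Trabelsi [arXiv 2017 and STACS 2019] showed that improving the base $2$ for \KTR
would improve it for \SCO and for \PPC.
We prove that it would improve it for \MLD itself,
and that an algorithm for undirected trees of bounded degree already suffices.
Specifically, if \KTR can be solved in time $c^k\poly(n)$ for trees of maximum degree $\Delta\ge4$,
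then \MLD can be solved with any base larger than $c^{1+1/(\Delta-3)}$.
We also obtain a converse: \KTR, its directed version, \PPC and \MLD
all have exactly the same optimal base.

The same tools give a reduction from \KTR to \CLQ.
If $t$-cliques in $N$-node graphs can be detected in time $O(N^{t/9})$ for all large $t$,
then \KTR and \SCO can be solved with base $1.91$.
\end{abstract}

\section{Introduction}

Given a host graph and a pattern graph, \SI asks whether the pattern appears in the host
as a (not necessarily induced) subgraph.
Its complexity depends heavily on the shape of the pattern.
This paper is about \KTR, the case where the host $G$ has $n$ nodes
and the pattern $T$ is a tree with $k$ nodes.
Both are undirected, except in the variant \DKTR,
where $G$ is a directed graph and the edges of $T$ are oriented arbitrarily.

Color-coding~\cite{AYZ95} solves \KTR in time $O^*((2e)^k)$,
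where $O^*(\cdot)$ omits factors polynomial in the input length.
Koutis and Williams~\cite{KW16} obtained randomized time $O^*(2^k)$
by a reduction to multilinear monomial detection, denoted \MLD.
The input of \MLD is an integer $k$ and a \emph{monotone} arithmetic circuit,
that is, one with binary $+$ and $\times$ gates whose inputs are variables or the constants $0$ and $1$.
The question is whether the polynomial it computes has a multilinear monomial of degree $k$.
Many other problems reduce to \MLD with the same parameter.
One is \SCO, which asks for the fewest sets, out of $m$ given ones,
that cover a ground set of $n$ elements (the parameter is $n$).
Another is \PPC, where it is enough to cover some $p$ elements (the parameter is $p$).

Krauthgamer and Trabelsi~\cite{KT17} proved that an $O^*((2-\varepsilon)^k)$-time algorithm for \KTR
implies an $O^*((2-\delta)^n)$-time algorithm for \SCO,
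and later extended the conclusion to \PPC~\cite{KT19}.
Their pattern trees have nodes of degree $\Omega(k)$.
Our main result, proved in Section~\ref{sec:tree}, strengthens both sides of this implication:
the algorithm only has to handle trees of bounded degree,
and the conclusion holds for all of \MLD.
Let
\[
  \lambda_3=4
  \qquad\text{and}\qquad
  \lambda_\Delta=1+\frac{1}{\Delta-3}\quad\text{for }\Delta\ge4 .
\]

\begin{theorem}\label{thm:main}
Fix $\Delta\ge3$ and $c\ge1$.
Suppose that \KTR, restricted to trees of maximum degree at most $\Delta$,
can be solved in time $O^*(c^k)$.
Then for every fixed $\delta>0$, \MLD can be solved in time $O^*((c^{\lambda_\Delta}+\delta)^k)$.
\end{theorem}

Since $\lambda_\Delta\to1$, taking $\Delta$ large recovers these two theorems of~\cite{KT17,KT19}.

There is now a concrete reason to look for a weaker premise.
The lower bound of~\cite{KT17} was based on the Set Cover Conjecture~\cite{CDL16},
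which concerns sets of bounded size.
Two recent preprints~\cite{CMZ26,KKN26} refute that conjecture,
building on the announced refutation of the Exponential Time Hypothesis (ETH)
by OpenAI~\cite{Ope26} and by Anthropic.
For sets of unrestricted size no base below $2$ is known,
and the conjecture of~\cite{KT19} about sets of logarithmic size remains open~\cite{CMZ26}.
By Theorem~\ref{thm:main}, the base $2$ is optimal for \KTR as long as it is optimal for
\emph{at least one} problem that reduces to \MLD with the same parameter.
Besides \SCO, such problems include finding a directed $k$-node path,
and \STT with $k$ terminals.

Under this premise, trees of maximum degree $\Delta\ge4$ require base at least $2^{1-1/(\Delta-2)}$,
and trees of maximum degree $3$ require base at least $2^{1/4}$.
In contrast, trees of maximum degree $2$ are paths,
for which a randomized $O^*(2^{o(k)})$-time algorithm was recently derived from~\cite{Ope26}
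in~\cite{ELSX26}.

\medskip
Our second result turns the lower bound into an equivalence.
For a problem $\Pi$ with parameter $k$, define its \emph{base} $\beta(\Pi)$
as the infimum of all $c\ge1$ such that $\Pi$ can be solved in time $O^*(c^k)$.
Let $\KTR_\Delta$ denote \KTR restricted to trees of maximum degree at most $\Delta$.

\begin{theorem}\label{thm:equiv}
The following bases are equal:
\[
  \lim_{\Delta\to\infty}\beta(\KTR_\Delta)=\beta(\KTR)=\beta(\DKTR)=\beta(\PPC)=\beta(\MLD).
\]
For every fixed $w\ge1$, this number is also the base of \SI
with $k$-node patterns of treewidth at most $w$.
\end{theorem}

In particular, \KTR admits a base below $2$ \emph{if and only if} \PPC does.
The proof is in Section~\ref{sec:cover}.
We do not know whether \SCO itself can be added to this list,
and we prove only a lossy converse for it (Corollary~\ref{cor:sc}).

\medskip
Finally, Section~\ref{sec:clique} uses our main lemma to give a conditional algorithm for these problems.
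Throughout, $h$ is the binary entropy function.

\begin{theorem}\label{thm:clique}
Fix $\gamma\in(0,1)$.
Suppose that for every sufficiently large constant $t$,
one can decide in time $O(N^{\gamma t})$ whether an $N$-node graph has a $t$-clique.
Then $\beta(\SCO)\le\beta(\KTR)\le2^{3h(\gamma/2)}$.
\end{theorem}

This bound is below $1.91$ for $\gamma=1/9$, and it tends to $1$ as $\gamma\to0$.
Thus $\beta(\KTR)>1$ rules out $N^{o(t)}$-time algorithms for \CLQ,
a lower bound that used to be derived from ETH~\cite{CHKX06}.

The reductions behind all three theorems are deterministic,
so the theorems hold both for deterministic algorithms and,
after the usual error reduction, for bounded-error randomized ones.
None of our proofs relies on the refutation of ETH.

\subparagraph*{Prior Work.}
The closest results are those of~\cite{KT17,KT19}.
Their reductions to \KTR also preserve the base,
and we borrow their idea of pinning down the pattern with adjacent nodes of large degree.
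In the opposite direction, \cite{KT19} reduces the spanning case $k=n$ of \DKTR to \SCO,
by cutting the tree into small pieces and guessing where their roots are mapped.
The ground set there contains all the nodes of the host,
so that reduction gives no bound in terms of $k$ when $k\ll n$.
We are not aware of an earlier base-preserving reduction from general \KTR to a covering problem,
or from \MLD to \KTR.
At the coarser scale of subexponential time,
\cite{ELSX26} shows that a deterministic $O^*(2^{o(k)})$-time algorithm for directed paths
(with a computable $o(k)$) implies $\mathrm{FPT}=\mathrm{W}[1]$;
see also the preprint~\cite{Pre26} on problems tied to this collapse.

Our tools are known ones.
Cutting a parse tree into a few small pieces is the idea behind depth reduction
for arithmetic circuits~\cite{VSBR83,AV08}.
Splitting a solution into constantly many parts also appears in the polynomial formulations
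of~\cite{BGKMS23}, and in the \KTR algorithm of~\cite{FLPS16}.
We shrink set families by the representative-families method~\cite{Lov77,Mon85,Mar09,FLPS16}.
The proof of Theorem~\ref{thm:clique} adapts the sparsification of~\cite{CMZ26,KKN26},
which confines a lexicographically first solution to one of few short lists.
Those papers bound the number of partial solutions by the number of their possible unions.
Our ground set can be much larger than $k$, so we use a dimension bound instead.

\section{Reduction to \KTR}\label{sec:tree}

This section proves Theorem~\ref{thm:main}.
Let $(C,k)$ be an instance of \MLD, and let $|C|$ be the number of gates, including the input gates.
Let $g\ge4$ be an integer constant that will be chosen at the end.
The polynomials hidden by $O^*(\cdot)$ may depend on $g$.

\begin{assumption}\label{asm:k}
The parameter satisfies $g^2\le k\le|C|$.
\end{assumption}

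This loses no generality.
If $k>|C|$, there are fewer than $k$ variables and the answer is no.
If $k<g^2$, we can list in polynomial time, gate by gate,
all the multilinear monomials of degree at most $k$.

The reduction passes through the following problem.
An instance of $(g,s)$-\PCK is a family $M$ of sets, each of size exactly $s$,
and the question is whether $M$ contains $g$ pairwise disjoint sets.
The first lemma below is the main step.
It replaces the circuit by explicit families whose size is only a small exponential in $k$.
The second lemma encodes such a family in an undirected graph.

\begin{lemma}\label{lem:pack}
There is an absolute constant $c_1$ such that for every fixed $g\ge4$, the following holds.
Given an instance $(C,k)$ of \MLD that satisfies Assumption~\ref{asm:k},
one can construct in time $O^*(2^{c_1h(2/g)k})$ a list of $\poly(|C|)$ instances of $(g,s)$-\PCK,
such that $(C,k)$ is a yes-instance if and only if at least one of them is. Moreover,
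\begin{enumerate}
\item[(a)] $k<gs\le(1+2/g)k+g$;
\item[(b)] each instance has at most $g\cdot2^{h(2/g)k}$ sets; and
\item[(c)] its ground set consists of the variables of $C$ and $gs-k$ additional elements.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tree}
Fix $\Delta\ge3$ and $g\ge2$.
An instance of $(g,s)$-\PCK with $m$ sets and $s\ge2$ can be reduced, in time $(m+1)\poly(s)$,
to one instance of $\KTR_\Delta$ whose tree has at most $\lambda_\Delta gs+O(\log s)$ nodes
and whose host has $O(s(m+1))$ nodes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the assumed algorithm run in time $O(c^kn^{c_2})$, where $c_2\ge1$.
Apply Lemma~\ref{lem:pack}, convert each resulting instance by Lemma~\ref{lem:tree},
and run the assumed algorithm on it.
Each tree has at most $\lambda_\Delta(1+2/g)k+O(\log k)$ nodes,
and each host has $O^*(2^{h(2/g)k})$ nodes.
The total running time is therefore
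\[
  O^*\Bigl(\bigl(2^{(c_1+c_2)h(2/g)}\cdot c^{\lambda_\Delta(1+2/g)}\bigr)^k\Bigr).
\]
The constants $c_1$ and $c_2$ do not depend on $g$, and $h(2/g)\to0$ as $g\to\infty$.
Hence the base in this bound is at most $c^{\lambda_\Delta}+\delta$ for a large enough constant $g$.
\end{proof}

For the proof of Lemma~\ref{lem:pack} we need representative families.
Let $\cA$ be a family of sets of size $d\le k$.
A subfamily $\cA'\subseteq\cA$ \emph{represents} $\cA$ if every set $X$ with $|X|\le k-d$
that is disjoint from some member of $\cA$ is also disjoint from some member of $\cA'$.
The following fact is standard~\cite{Lov77,Mar09,FLPS16}.
We include its proof, whose notation is used again in Section~\ref{sec:clique}.

\begin{fact}\label{fact:rep}
Given a family $\cA$ of $d$-subsets of $[n]$, a subfamily of size at most $\binom kd$ that represents it
can be computed in time polynomial in $|\cA|$, $\binom kd$, $k$ and $n$.
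\end{fact}

\begin{proof}
Pick a prime $q$ with $n<q\le2n$, and let $v_u=(1,u,\dots,u^{k-1})\in\mathbb F_q^k$ for $u\in[n]$.
Any $k$ or fewer of these vectors are linearly independent.
For a set $A$, let $\omega(A)=\bigwedge_{u\in A}v_u$, with the factors in increasing order.
This vector has $\binom k{|A|}$ coordinates, each of which is a determinant.
If $|A|+|X|\le k$, then $\omega(A)\wedge\omega(X)\ne0$ exactly when $A\cap X=\emptyset$.
Use Gaussian elimination to choose $\cA'\subseteq\cA$ whose vectors form a basis
of the span of $\{\omega(A):A\in\cA\}$.
If $\omega(A)\wedge\omega(X)\ne0$ for some $A\in\cA$,
then by linearity the same holds for some $A\in\cA'$.
\end{proof}

For families $\cA_1$ and $\cA_2$ of sets of sizes $d_1$ and $d_2$, with $d_1+d_2\le k$, define their product
\[
  \cA_1*\cA_2=\{A_1\cup A_2 : A_1\in\cA_1,\ A_2\in\cA_2,\ A_1\cap A_2=\emptyset\}.
\]
By definition, representation is transitive and is preserved by unions of families with the same set size.
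It is also preserved by products.
Indeed, let $\cA_i'$ represent $\cA_i$,
and let $A_1\in\cA_1$, $A_2\in\cA_2$ and $X$ be pairwise disjoint, with $|X|\le k-d_1-d_2$.
Some $A_1'\in\cA_1'$ avoids $A_2\cup X$, and then some $A_2'\in\cA_2'$ avoids $A_1'\cup X$.
Thus $\cA_1'*\cA_2'$ represents $\cA_1*\cA_2$.

The plan for Lemma~\ref{lem:pack} is as follows.
A monomial is produced by a parse tree of the circuit,
and this tree can be cut into constantly many pieces, each with a small fraction of the $k$ variables.
We guess the gates at which the pieces meet.
After this guess, the only remaining constraint between pieces is that they use different variables.
A piece with $d$ variables may have about $|C|^d$ options, which is too many to list.
However, $\binom kd$ of them represent the rest, and these can be found without listing all the options.

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
A \emph{parse tree} is a finite rooted tree whose nodes are labeled by gates of $C$,
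where each node is of one of four kinds:
\begin{itemize}
\item a \emph{hole}, which is a leaf and may be labeled by any gate;
\item an \emph{input leaf}, labeled by a variable or by the constant $1$;
\item a node labeled by a gate $u=v+w$, with one child, labeled by $v$ or by $w$; or
\item a node labeled by a gate $u=v\times w$, with two children, labeled by $v$ and by $w$.
\end{itemize}
An input leaf labeled by a variable is called a \emph{variable leaf}.
A monotone circuit has no cancellations.
Hence, by induction on the gates, the monomials computed at a gate $u$ are exactly
the products of the variable leaves of hole-free parse trees with root label $u$.

Let $\tau=k/g^2$, which is at least $1$ by Assumption~\ref{asm:k}.
Consider a gate $u$, a multiset $Q$ of at most $g^2$ gates, and an integer $0\le d<2\tau$.
Define $\cF(u,Q,d)$ as the family of all sets $A$ of $d$ variables for which there is a parse tree
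whose root is labeled $u$, whose holes have the multiset of labels $Q$,
and whose variable leaves are labeled by the elements of $A$, each exactly once.

A \emph{skeleton} is a rooted tree with at most $g^2+1$ nodes,
in which every node $j$ carries a gate $u_j$ and an integer $0\le d_j<2\tau$,
such that the root carries the output gate and $\sum_jd_j=k$.
There are $|C|^{O(g^2)}$ skeletons.
Given a skeleton, let $Q_j$ be the multiset of gates carried by the children of $j$,
and write $\cF_j=\cF(u_j,Q_j,d_j)$.
We claim that
\begin{equation}\label{eq:skeleton}
  (C,k)\text{ is a yes-instance}
  \iff
  \text{some skeleton admits pairwise disjoint sets }A_j\in\cF_j .
\end{equation}

Suppose first that such sets exist, and take for every $j$ a parse tree witnessing $A_j\in\cF_j$.
Match its holes to the children of $j$ according to their labels,
and replace each hole by the tree of the matching child.
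This yields a hole-free parse tree for the output gate.
It has $k$ variable leaves and their labels are distinct,
so $C$ has a multilinear monomial of degree $k$.

Conversely, take a hole-free parse tree of such a monomial.
As long as the tree has at least $\tau$ variable leaves,
pick a deepest node whose subtree has at least $\tau$ of them,
detach this subtree as a piece, and leave in its place a hole with the same label.
The piece has fewer than $2\tau$ variable leaves,
because either it is a single leaf, or its root has at most two children
with fewer than $\tau$ variable leaves below each.
At most $k/\tau=g^2$ pieces are detached.
What remains is one more piece, with fewer than $\tau$ variable leaves.
Make each detached piece a child of the piece that contains its hole,
and let each piece carry its root label and its number of variable leaves.
This is a skeleton, and the variables of its pieces are the required sets $A_j$,
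which proves~\eqref{eq:skeleton}.

Next, we compute a representative subfamily of every $\cF(u,Q,d)$.
By considering the root of a parse tree, we see that $\cF(u,Q,d)$
is the union of those of the following families that apply:
\begin{itemize}
\item $\{\emptyset\}$, if $Q=\{u\}$ and $d=0$;
\item $\{\emptyset\}$, if $u$ is the constant $1$, $Q=\emptyset$ and $d=0$;
\item $\{\{x\}\}$, if $u$ is the variable $x$, $Q=\emptyset$ and $d=1$;
\item $\cF(v,Q,d)\cup\cF(w,Q,d)$, if $u=v+w$;
\item $\cF(v,Q',d')*\cF(w,Q'',d'')$ for all splits $Q=Q'\uplus Q''$ and $d=d'+d''$, if $u=v\times w$.
\end{itemize}
Evaluate this recurrence in topological order of the gates,
using the representative subfamilies already computed,
and shrink each result by Fact~\ref{fact:rep}.
By the closure properties above, the outcome represents $\cF(u,Q,d)$.
Let $K=2^{h(2/g)k}$.
Since $g\ge4$, we have $\binom kd\le K$ for every $d\le2k/g$, and in particular for every $d<2\tau$.
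So each stored family has at most $K$ sets, and it has $O(kK^2)$ sets before it is shrunk.
There are $|C|^{O(g^2)}$ triples $(u,Q,d)$.
The computation thus takes time $O^*(K^{c_1})$ for an absolute constant $c_1$.

We now build one \PCK instance for each skeleton.
Distribute the nodes $j$ of the skeleton among $g$ groups, one node at a time,
always choosing a group whose current total of the numbers $d_j$ is smallest.
That total is at most $k/g$ before the node is added.
Hence the final totals $e_1,\dots,e_g$ satisfy
\[
  \sum_{i=1}^g e_i=k
  \qquad\text{and}\qquad
  e_i\le s-1,
  \qquad\text{where } s=\lfloor k/g+2\tau\rfloor+1 .
\]
This value of $s$ satisfies~(a), and also $s-1\le2k/g$.
Let $\cG_i$ be the product of the families $\cF_j$ in group $i$, where an empty product is $\{\emptyset\}$.
Multiplying their representative subfamilies one by one, and shrinking after each step,
we obtain within the same time bound a subfamily $\cG_i'$ of size at most $K$ that represents $\cG_i$.

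Pairwise disjoint sets $A_j\in\cF_j$ exist if and only if
one can choose pairwise disjoint sets from $\cG_1,\dots,\cG_g$, one from each family.
This in turn is possible if and only if it is possible for $\cG_1',\dots,\cG_g'$.
Indeed, we can replace the chosen sets one at a time,
since the union of all but the $i$-th set has $k-e_i$ elements.

Finally, let $P_1,\dots,P_g$ be disjoint sets of new elements with $|P_i|=s-e_i\ge1$, and output
\[
  M=\{A\cup P_i : i\in[g],\ A\in\cG_i'\}.
\]
All these sets have size $s$, and (b) and (c) hold.
Two sets with the same index $i$ intersect in $P_i$.
Therefore, $g$ pairwise disjoint sets in $M$ correspond exactly to
a choice of pairwise disjoint sets from $\cG_1',\dots,\cG_g'$.
Together with~\eqref{eq:skeleton}, this proves the lemma.
\end{proof}

It remains to prove Lemma~\ref{lem:tree}.
The pattern will have $g$ branches with $s$ leaves each,
and the host will offer each branch one gadget for every set in $M$.
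The danger in an undirected host is that the nodes representing elements have huge degree,
so a bounded-degree tree might pass through them from one gadget to another.
Two features prevent this.
The branches hang from a path that fits in only one place,
and all the leaves of a branch have the same depth,
so a branch ends exactly when it reaches the elements.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We first define a rooted tree $B$ with exactly $s$ leaves, all at the same depth $\ell\ge1$.
For $\Delta\ge4$, start with a level of $s$ leaves.
While the top level has $x>1$ nodes, split it into $\lceil x/(\Delta-2)\rceil$ groups
of at most $\Delta-2$ nodes, and give each group a new parent.
Level $j$ from the bottom has $\lceil s/(\Delta-2)^j\rceil$ nodes, so
\[
  |V(B)|\le\frac{\Delta-2}{\Delta-3}\,s+O(\log s)=\lambda_\Delta s+O(\log s).
\]
For $\Delta=3$, take the tree built for $\Delta=4$, subdivide each of its edges once,
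and add a new root above the old one.
This tree has at most $4s+O(\log s)=\lambda_3s+O(\log s)$ nodes.

The pattern and the host share the following \emph{frame}.
It consists of a path $r_1,\dots,r_g$, called the \emph{spine},
a path $r_i,a_i,b_i$ with two new nodes for every $i\in[g]$,
and as many pendant nodes at each $r_i$ as are needed to make its degree exactly $\Delta$.

The pattern $T$ is a copy of the frame, whose nodes we mark with primes,
together with copies $B_1,\dots,B_g$ of $B$, where the root of $B_i$ is joined to $b_i'$.
It is a tree of maximum degree $\Delta$ with at most $\lambda_\Delta gs+O(\log s)$ nodes.

The host $G$ contains the frame and one node for every element that appears in a set of $M$.
For every $i\in[g]$ and $S\in M$, it also contains a copy $B_{i,S}$ of $B$.
The root of this copy is joined to $b_i$,
and its $s$ leaves are identified with the $s$ elements of $S$ by an arbitrary bijection.
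The non-leaf nodes of each copy are new,
so such a node is adjacent only to its parent and its children
(we regard $b_i$ as the parent of the root).
The size of $G$ and the construction time are as claimed.

If $S_1,\dots,S_g\in M$ are pairwise disjoint,
then mapping frame to frame and $B_i$ to $B_{i,S_i}$ gives a copy of $T$ in $G$.

For the other direction, let $f:V(T)\to V(G)$ be injective and map edges to edges.
Call a node \emph{heavy} if its degree is at least $\Delta$.
We check that every edge of $G$ outside the spine has an endpoint that is not heavy.
An edge of the frame outside the spine contains a pendant node or some $a_i$,
and these have degree at most $2$.
Every edge outside the frame contains a non-leaf node of some $B_{i,S}$.
If $\Delta\ge4$, such a node has degree at most $\Delta-1$.
If $\Delta=3$, every edge outside the frame contains a subdivision node or a new root,
and these have degree $2$.

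The nodes $r_1',\dots,r_g'$ are heavy, and hence so are their images.
Thus $f$ maps each spine edge of $T$ to a spine edge of $G$.
Since $g\ge2$, there is a permutation $\pi$ of $[g]$ with $f(r_i')=r_{\pi(i)}$ for all $i$.

Fix $i\in[g]$.
The node $f(a_i')$ is a neighbor of $r_{\pi(i)}$.
It is not on the spine, which is fully occupied,
and it is not pendant, because $a_i'$ has degree $2$.
So $f(a_i')=a_{\pi(i)}$, and consequently $f(b_i')=b_{\pi(i)}$.
The root of $B_i$ is mapped to a neighbor of $b_{\pi(i)}$ other than $a_{\pi(i)}$,
that is, to the root of $B_{\pi(i),S_i}$ for some $S_i\in M$.

Now proceed by induction on the depth.
Suppose that a node $v$ of $B_i$ at depth $j<\ell$ is mapped to a node of $B_{\pi(i),S_i}$ at depth $j$,
and that the parent of $v$ is mapped to the parent of $f(v)$.
Since $j<\ell$, the node $f(v)$ is not a leaf of its copy, so its other neighbors are its children.
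By injectivity, the children of $v$ are mapped to children of $f(v)$.
It follows that the $s$ leaves of $B_i$ are mapped into $S_i$, and hence onto $S_i$.
As $f$ is injective, the sets $S_1,\dots,S_g$ are pairwise disjoint.
\end{proof}

\section{Equivalence with \PPC}\label{sec:cover}

This section proves Theorem~\ref{thm:equiv}.
The reduction to \PPC comes from Lemma~\ref{lem:pack}.
The reductions back to \MLD are known, and we recall them to show that their circuits are monotone.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given an instance of \DKTR, root $T$ at an arbitrary node $r$.
Following~\cite{KW16}, define for $v\in V(T)$ and $x\in V(G)$
\[
  P_{v,x}=X_x\prod_{w\text{ child of }v}\ \sum_y P_{w,y},
\]
where $y$ ranges over the out-neighbors of $x$ if the edge is directed from $v$ to $w$,
and over its in-neighbors otherwise.
The polynomial $\sum_xP_{r,x}$ is the sum of $\prod_vX_{f(v)}$ over all homomorphisms $f$ from $T$ to $G$.
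Such a monomial has degree $k$, and it is multilinear exactly when $f$ is injective.
Hence $\beta(\DKTR)\le\beta(\MLD)$.
Moreover, \KTR reduces to \DKTR by orienting $T$ arbitrarily
and replacing each edge of $G$ with two opposite arcs.
With Theorem~\ref{thm:main}, we get for every $\Delta\ge3$
\[
  \beta(\KTR_\Delta)\le\beta(\KTR)\le\beta(\DKTR)\le\beta(\MLD)\le\beta(\KTR_\Delta)^{\lambda_\Delta}.
\]
Letting $\Delta\to\infty$ proves all the equalities except the one for \PPC.
For a pattern of fixed treewidth, dynamic programming over a tree decomposition
builds in polynomial time a monotone circuit for the same homomorphism polynomial~\cite{FLRSR12}.
The base of that problem therefore lies between $\beta(\KTR)$ and $\beta(\MLD)$.

Next, let $(M,p)$ be an instance of \PPC, and let $1\le j\le|M|$. The polynomial
\begin{equation}\label{eq:cover}
  \Bigl(\sum_{S\in M}\prod_{u\in S}(1+X_u)\Bigr)^j
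\end{equation}
has a multilinear monomial of degree $p$ if and only if
at most $j$ sets of $M$ suffice to cover $p$ elements.
Trying all $j$ shows that $\beta(\PPC)\le\beta(\MLD)$.

Conversely, suppose that \PPC can be solved in time $O^*(c^p)$,
and apply Lemma~\ref{lem:pack} to an instance of \MLD.
In a family of sets of size $s$, one can cover $gs$ elements with at most $g$ sets
if and only if there are $g$ pairwise disjoint sets.
Each \PCK instance is thus decided by one call to \PPC, with $p=gs\le(1+2/g)k+g$.
The total time is $O^*((2^{c_3h(2/g)}c^{1+2/g})^k)$ for a constant $c_3$ that does not depend on $g$.
Letting $g\to\infty$ gives $\beta(\MLD)\le c$.
\end{proof}

When the circuit has only $k$ variables, the same reduction produces instances of \SCO.
This has two consequences.
Cygan et al.~\cite{CDL16} asked whether the problems to which they reduce \SCO can be reduced back to it.
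The first consequence does so for \STT (in unweighted graphs, parameterized by the number of terminals),
using sets of unrestricted size.
The second is a partial converse to the theorem of~\cite{KT17}:
solving \SCO in time $O^*(1.21^n)$ would give a randomized algorithm for \KTR with base below $2$.

\begin{corollary}\label{cor:sc}
We have $\beta(\STT)=\beta(\SCO)\le\beta(\KTR)$.
For randomized algorithms, also $\beta(\KTR)\le\frac e2\,\beta(\SCO)^2$.
\end{corollary}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:equiv}, as \SCO is \PPC with $p=n$.
Call an instance of \MLD \emph{full} if its circuit is over exactly $k$ variables.
By Lemma~\ref{lem:pack}(c), its \PCK instances have a ground set of exactly $gs$ elements,
so the calls to \PPC in the proof above are calls to \SCO.
Hence full instances have base at most $\beta(\SCO)$.

For \STT we use branching walks, as in~\cite{Ned13}.
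Let $R_{v,0}=1+X_v$ if $v$ is a terminal, and $R_{v,0}=1$ otherwise.
For $j\ge1$, let $R_{v,j}=\sum_{w}\sum_{i=0}^{j-1}R_{v,i}R_{w,j-1-i}$,
where $w$ ranges over the neighbors of $v$.
By induction on $j$, the terminals in any monomial of $R_{v,j}$
lie in a connected subgraph that contains $v$ and has at most $j$ edges.
Conversely, if a tree with $j$ edges contains $v$, then the product of its terminals is a monomial of $R_{v,j}$;
this follows by induction after deleting an edge at $v$.
So the optimum is the least $j$ for which $\sum_vR_{v,j}$ contains the product of all $k$ terminals,
and this is a full instance.
In the other direction, take the element--set incidence graph of a \SCO instance,
add a node adjacent to all the sets, and let this node and the $n$ elements be the terminals.
A smallest Steiner tree has $n+j$ edges, where $j$ is the size of a smallest cover.

The last inequality is by color-coding~\cite{AYZ95}.
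Given $(C,k)$, replace each variable independently by a random one of $Y_1,\dots,Y_{2k}$,
and multiply the output by $(Y_1+\dots+Y_{2k})^k$.
The result is a full instance with parameter $2k$.
It is a yes-instance exactly when the variables of some degree-$k$ multilinear monomial of $C$
get distinct replacements.
For a fixed monomial, this happens with probability
\[
  (2k)^{-k}\prod_{j=k+1}^{2k}j\ \ge\ (2k)^{-k}\exp\Bigl(\int_k^{2k}\ln x\,dx\Bigr)=(2/e)^k .
\]
Hence $O((e/2)^k)$ trials suffice.
\end{proof}

\section{Conditional Algorithm for \KTR}\label{sec:clique}

This section proves Theorem~\ref{thm:clique}.
A \PCK instance with $m$ sets asks for a $g$-clique in the graph that joins disjoint sets.
Running the clique algorithm on this graph is too slow,
because Lemma~\ref{lem:pack} only gives $m^{g}\le2^{O(k\log g)}$.
We first confine one solution to shorter lists, following the approach of~\cite{CMZ26,KKN26}.

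\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $g$ be a constant, large enough that the clique algorithm applies with $t=g$
and that $r=\lceil\gamma g/2\rceil$ is at most $g/2$.
We show that an instance $M$ of $(g,s)$-\PCK with $m$ sets can be solved in time $mD^3\poly(s,\log m)$, where
\[
  D=\binom{gs}{rs}\le2^{h(r/g)gs},
\]
after a preprocessing step that takes time polynomial in the size of $M$.
By Lemma~\ref{lem:pack}, letting $g\to\infty$ then gives $\beta(\MLD)\le2^{3h(\gamma/2)}$,
and the theorem follows from Theorem~\ref{thm:equiv}.

In the preprocessing, number the at most $ms$ elements that appear in $M$,
and choose their vectors as in the proof of Fact~\ref{fact:rep}, now in dimension $gs$.
For a tuple $x\in M^j$ with $j\le g$, let $\omega(x)=\omega(x_1)\wedge\dots\wedge\omega(x_j)$.
This vector is nonzero exactly when the sets in $x$ are pairwise disjoint.
Order $M$ arbitrarily and order tuples lexicographically.
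For $j\le r$, let $\cB_j$ consist of the tuples $x\in M^j$
for which $\omega(x)$ is not in the span of the vectors of the earlier tuples in $M^j$.
Then $|\cB_j|\le\binom{gs}{js}\le D$.

If the first $j-1$ entries of $x$ do not form a tuple of $\cB_{j-1}$, then $x\notin\cB_j$ by linearity.
Also, the vectors of the tuples before $x$ have the same span as those of the members of $\cB_j$ before $x$.
So we can compute $\cB_j$ by scanning $\cB_{j-1}\times M$ in order and performing Gaussian elimination.
This examines at most $mD$ vectors of length at most $D$,
and thus $\cB_r$ is found within the stated time.

Suppose that $M$ is a yes-instance, and let $x^*\in M^g$ be the first tuple of pairwise disjoint sets.
We claim that for every $I\subseteq[g]$ of size $r$, the subtuple $x^*_I$ belongs to $\cB_r$.
Otherwise, $\omega(x^*_I)$ is a linear combination of the vectors of earlier tuples.
Since $\omega(x^*_I)\wedge\omega(x^*_{[g]\setminus I})\ne0$,
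some earlier tuple $y$ has $\omega(y)\wedge\omega(x^*_{[g]\setminus I})\ne0$.
Writing $y$ into the positions $I$ gives a solution that precedes $x^*$, a contradiction.

Let $E$ be the set of partial functions from $[g]$ to $M$ whose domain has size $r$
and whose values, read in order, form a tuple of $\cB_r$.
Then $|E|\le2^gD$, and every restriction of $x^*$ to $r$ positions is in $E$.
For a partial function $z$, let $\Phi(z)$ be the number of members of $E$ that extend $z$.
Let $N$ be the least integer with $N^r>2^gD$.
For every $z$ with $\Phi(z)>0$, define lists $L_1(z),\dots,L_g(z)$ as follows.
If $z(i)$ is defined, let $L_i(z)=\{z(i)\}$. Otherwise, let
\[
  L_i(z)=\bigl\{S\in M:\ \Phi(z\cup\{i\mapsto S\})\ge\Phi(z)/N\bigr\}.
\]
The numbers $\Phi(z\cup\{i\mapsto S\})$, summed over $S$, add up to at most $\Phi(z)$.
Hence each list has at most $N$ sets.

We claim that some $z$ satisfies $x_i^*\in L_i(z)$ for all $i$.
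Start with the empty function, and as long as $x_i^*\notin L_i(z)$ for some $i$,
extend $z$ by $i\mapsto x_i^*$.
We have $\Phi(z)\ge1$ as long as $z$ has at most $r$ positions,
and each step divides $\Phi(z)$ by more than $N$.
After $r$ steps we would have $\Phi(z)<|E|/N^r<1$.
The process therefore stops earlier, which proves the claim.

The algorithm tries every $z$ with $\Phi(z)>0$.
It builds the graph whose nodes are the pairs $(i,S)$ with $S\in L_i(z)$,
where $(i,S)$ and $(i',S')$ are adjacent if $i\ne i'$ and $S\cap S'=\emptyset$.
It accepts if one of these graphs has a $g$-clique.
Such a clique gives $g$ pairwise disjoint sets,
and by the last claim, one exists whenever $M$ is a yes-instance.

There are at most $2^r|E|=O(D)$ choices of $z$, and the lists of each are found by one pass over $E$.
Each graph has at most $gN=O(D^{1/r})$ nodes.
It can thus be built in time $D^2\poly(s,\log m)$,
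and the clique algorithm runs on it in time $O(D^{\gamma g/r})\le O(D^2)$.
The total time is $mD^3\poly(s,\log m)$, as required.
\end{proof}

\end{document}
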